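\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
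\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[A short proof of cocycle homotopy invariance]{A short proof of cocycle
homotopy invariance of $K$-theory for self-similar actions on $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mundey and Sims that a homotopy of
$2$-cocycles does not change the $K$-theory of the twisted $C^*$-algebra of a
self-similar action of a countable amenable groupoid on a row-finite $k$-graph
with no sources. The proof uses no Cuntz--Pimsner algebras and no uniqueness
theorems, and it shows that their joint-faithfulness hypothesis is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to prove, by a direct argument, that homotopic
$2$-cocycles on a self-similar action give twisted $C^*$-algebras with the same
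$K$-theory.

Results of this kind go back to Elliott's work on noncommutative tori
\cite{Ell84}. Echterhoff, L\"uck, Phillips and Walters \cite{ELPW10} dealt with
groups satisfying the Baum--Connes conjecture with coefficients, and Kumjian, Pask
and Sims \cite{KPS13} and Gillaspy \cite{Gil15} dealt with $k$-graphs. There are
also versions for ample Hausdorff groupoids \cite{Bon21} and for product systems
whose coefficient algebra stays fixed along the homotopy \cite{FGS22}. Self-similar
actions fall outside these last two settings in general: their groupoids can be
non-Hausdorff, and their coefficient algebras vary with the cocycle.

Mundey and Sims \cite{MS25a,MS25b} associate a $C^*$-algebra
$C^*(\Lambda\bowtie\Gg,\sigma)$ to a self-similar action of a groupoid $\Gg$ on a
$k$-graph $\Lambda$ and a $2$-cocycle $\sigma$ on the Zappa--Sz\'ep product
$\Lambda\bowtie\Gg$. To a homotopy $\Sigma$ of cocycles they associate an algebra
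$C^*_\II(\Lambda\bowtie\Gg,\Sigma)$ fibred over $\II=[0,1]$. The main theorem of
\cite{MS25b} is the following statement, with the extra hypothesis that the action
is jointly faithful.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $k\ge0$, let $\Lambda$ be a row-finite $k$-graph with no sources carrying a
self-similar action of a countable discrete amenable groupoid $\Gg$, and let
$\Sigma$ be a homotopy of $2$-cocycles on $\Lambda\bowtie\Gg$. Then each evaluation
map
\[
\varepsilon_t\colon C^*_\II(\Lambda\bowtie\Gg,\Sigma)\to
C^*(\Lambda\bowtie\Gg,\Sigma_t)
\]
induces an isomorphism in $K$-theory.
\end{thm*}

The only earlier proof that we know of is the one in \cite{MS25b}, which adds the
coordinates of $\Lambda$ one at a time. At each step it shows that a subcategory
induces a homomorphism of $C^*$-algebras, proves injectivity by a gauge-invariant
uniqueness theorem, builds Cuntz--Pimsner models for the fibred algebra and for its
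fibres, and compares the two Pimsner sequences.

We show instead that $J=\ker\varepsilon_t$ has zero $K$-theory. Takai duality and
the Pimsner--Voiculescu sequence reduce this to the same statement for the
fixed-point algebra $J_0$ of the gauge action. The left regular representation
exhibits $J_0$ as a direct limit of direct sums of matrix algebras over the
corresponding kernels for the isotropy groups of $\Gg$, and those kernels have zero
$K$-theory. It does not matter whether the connecting maps are injective, which is
why joint faithfulness disappears. Like \cite{MS25b}, we take the case of a single
amenable group from \cite{ELPW10,HK01}. From \cite{MS25a,MS25b} we use only
definitions.

The ingredients have a history. Passing through a crossed product by $\ZZ^k$ is the
strategy of \cite{KPS13,Gil15}, where it is carried out with skew-product graphs and
a trivial field of AF algebras; see also \cite{Sch15} for crossed products of
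Cuntz--Pimsner algebras by the gauge action. Direct-limit descriptions of
fixed-point algebras for product systems appear in \cite{KS16} and, with
non-injective connecting maps allowed, in \cite{AM15}, where their use in $K$-theory
is also explained. Obtaining a covariant representation as a quotient of a Fock
representation is Pimsner's construction \cite{Pim97}, and decomposition over
$\Gg$-orbits is used in both \cite{MS25a} and \cite{MS25b}. Our contribution is to
apply these ideas to the ideal $J$, where they can be carried out by hand.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote.
Section~\ref{sec:algebras} recalls the twisted algebras and constructs the regular
representation. The theorem is proved in Section~\ref{sec:homotopy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Self-similar actions on \texorpdfstring{$k$}{k}-graphs}

We identify the objects of a category $\Cc$ with their identity morphisms, and write
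$r$ and $s$ for the range and source maps. For $F,F'\subseteq\Cc$ we put
$FF'=\{bc : b\in F,\ c\in F',\ s(b)=r(c)\}$, omitting braces around singletons. A
set $F\subseteq\Cc$ is \emph{independent} if $b\notin c\Cc$ for distinct $b,c\in F$.
For an object $v$, a set $F\subseteq v\Cc$ is \emph{exhaustive} if $c\Cc$ meets
$F\Cc$ for every $c\in v\Cc$.

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d\colon\Lambda\to\NN^k$ such that each element of degree $m+n$ factors uniquely as
$\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n=d^{-1}(n)$; then $\Lambda^0$
is the set of objects. We always assume that $\Lambda$ is \emph{row-finite with no
sources}, meaning that $0<|v\Lambda^n|<\infty$ for all $v\in\Lambda^0$ and
$n\in\NN^k$.

A \emph{self-similar action} of a countable discrete groupoid $\Gg$ on $\Lambda$ is
encoded by its \emph{Zappa--Sz\'ep product} $\Cc=\Lambda\bowtie\Gg$. This is a
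category containing $\Lambda$ and $\Gg$ as subcategories, all three having object
set $\Lambda^0$, such that every element of $\Cc$ is uniquely of the form $\lambda g$
with $\lambda\in\Lambda$ and $g\in\Gg$, and such that
$d(\lambda g)\coloneqq d(\lambda)$ is a functor. The action and restriction maps are
recovered from $g\lambda=(g\triangleright\lambda)(g\triangleleft\lambda)$. We fix
such a $\Cc$ for the rest of the article. Note that $\lambda g\Cc=\lambda\Cc$,
because $g$ is invertible.

\begin{lem}\label{lem:comb}
The category $\Cc$ is left cancellative. For $n\in\NN^k$, $v\in\Lambda^0$ and
$b,c\in\Cc$,
\begin{enumerate}
\item\label{it:partition} the sets $\lambda\Cc$, $\lambda\in\Lambda^n$, partition
$\{a\in\Cc : d(a)\ge n\}$;
\item\label{it:extend} if $d(b)\le d(c)$ and $b\Cc\cap c\Cc\ne\varnothing$, then
$c\in b\Cc$; and
\item\label{it:exhaustive} $v\Lambda^n$ is exhaustive.
\end{enumerate}
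\end{lem}

\begin{proof}
Elements of $\Gg$ can be cancelled because they are invertible. Elements of $\Lambda$
can be cancelled on the left because $\lambda\mu g=\lambda\nu h$ forces $g=h$ and
$\lambda\mu=\lambda\nu$, and hence $\mu=\nu$. Since $\mu g\in\lambda\Cc$ if and only
if $\mu\in\lambda\Lambda$, \ref{it:partition} is the factorisation property of
$\Lambda$. For \ref{it:extend}, write $b=\lambda g$ and take $\mu\in\Lambda^{d(b)}$
with $c\in\mu\Cc$. Then $\lambda\Cc$ meets $\mu\Cc$, so $\lambda=\mu$ and
$c\in\lambda\Cc=b\Cc$. For \ref{it:exhaustive}, given $c\in v\Cc$, choose
$\tau\in s(c)\Lambda^n$; then $c\tau\in v\Lambda^n\Cc$ by \ref{it:partition}.
\end{proof}

In particular, $b\Cc\cap c\Cc=F\Cc$ for the finite set
$F=b\Cc\cap c\Cc\cap\Lambda^{d(b)\vee d(c)}$, so $\Cc$ is finitely aligned.

\subsection{Cocycles and \texorpdfstring{$K$}{K}-theory}

A \emph{$2$-cocycle} on a category is a $\TT$-valued function $\sigma$ on the
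composable pairs such that $\sigma(a,b)\sigma(ab,c)=\sigma(a,bc)\sigma(b,c)$ and
$\sigma(r(c),c)=\sigma(c,s(c))=1$. A \emph{homotopy of $2$-cocycles} is a family
$\Sigma=(\Sigma_t)_{t\in\II}$ of $2$-cocycles for which each function
$\Sigma(b,c)\colon t\mapsto\Sigma_t(b,c)$ is continuous. We regard $\Sigma(b,c)$ as
a unitary in $C(\II)$.

Call a separable $C^*$-algebra $A$ \emph{acyclic} if $K_0(A)=K_1(A)=0$. We use the
following standard facts (see \cite{Bla98}).
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:exact} A surjective homomorphism induces an isomorphism in $K$-theory
if and only if its kernel is acyclic.
\item\label{K:limit} Countable direct sums and direct limits of acyclic algebras are
acyclic. The connecting maps need not be injective.
\item\label{K:morita} A $C^*$-algebra has the same $K$-theory as any full corner in
it \cite{Bro77}. In particular, tensoring with the compact operators on a nonzero
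separable Hilbert space does not change $K$-theory.
\item\label{K:takai} If $\TT^k$ acts on $A$ and $A\rtimes\TT^k$ is acyclic, then so
is $A$. Indeed, $k$ applications of the Pimsner--Voiculescu sequence \cite{PV80}
show that $(A\rtimes\TT^k)\rtimes\ZZ^k$ is acyclic, and this algebra is isomorphic
to $A\otimes\Kk(L^2(\TT^k))$ by Takai duality \cite{Tak75}.
\end{enumerate}

The remaining input concerns groups. For a homotopy $\Sigma$ of $2$-cocycles on a
countable group $H$, the twisted crossed product $C(\II)\rtimes_\Sigma H$ is the
universal $C^*$-algebra generated by a central unital copy of $C(\II)$ and unitaries
$u_g$, $g\in H$, with $u_gu_h=\Sigma(g,h)u_{gh}$.

\begin{thm}[\cite{PR89,ELPW10,HK01}]\label{thm:groups}
Let $\Sigma$ be a homotopy of $2$-cocycles on a countable amenable group $H$.
\begin{enumerate}
\item\label{it:faithful} The regular representation of $C(\II)\rtimes_\Sigma H$ on
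$\ell^2(H)\otimes L^2(\II)$, in which $fu_g$ sends $\delta_h\otimes\xi$ to
$\delta_{gh}\otimes f\Sigma(g,h)\xi$, is faithful.
\item\label{it:ELPW} For each $t\in\II$, the evaluation map
$C(\II)\rtimes_\Sigma H\to C^*(H,\Sigma_t)$ induces an isomorphism in $K$-theory.
\end{enumerate}
\end{thm}

Part~\ref{it:faithful} is the equality of full and reduced twisted crossed products
by amenable groups \cite[Theorem~3.11]{PR89}. Given that equality,
part~\ref{it:ELPW} is \cite[Corollary~1.11]{ELPW10}, whose Baum--Connes hypothesis
holds for amenable groups by \cite{HK01}. We use amenability of $\Gg$ only through
its consequence that each isotropy group $v\Gg v$ is amenable
\cite[Section~5.1]{ADR00}.

\section{Twisted \texorpdfstring{$C^*$}{C*}-algebras of self-similar actions}
\label{sec:algebras}

From now on, $\Sigma$ is a homotopy of $2$-cocycles on $\Cc$. This section records
the two things we need to know about the associated algebra: a spanning family, and
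one concrete representation.

\subsection{Generators and relations}

We write $\bigvee$ for the supremum of a finite family of commuting projections, the
empty supremum being $0$. By inclusion--exclusion, homomorphisms preserve such
suprema.

\begin{dfn}[{\cite[Sections 3 and 4]{MS25b}}]
A \emph{$\Sigma$-twisted representation} $(S,\zeta)$ of $\Cc$ in a $C^*$-algebra $A$
consists of partial isometries $S_c\in A$, $c\in\Cc$, and homomorphisms
$\zeta_v\colon C(\II)\to A$, $v\in\Lambda^0$, with mutually orthogonal ranges, such
that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:central} $\zeta_v(1)=S_v$ and
$\zeta_{r(c)}(f)S_c=S_c\zeta_{s(c)}(f)$;
\item\label{T:mult} $S_bS_c=\zeta_{r(b)}(\Sigma(b,c))S_{bc}$ whenever $s(b)=r(c)$;
\item\label{T:source} $S_c^*S_c=S_{s(c)}$; and
\item\label{T:range} $S_bS_b^*S_cS_c^*=\bigvee_{a\in F}S_aS_a^*$ whenever $F$ is a
finite independent set, possibly empty, with $b\Cc\cap c\Cc=F\Cc$.
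\end{enumerate}
It is \emph{covariant} if also
\begin{enumerate}[label=(T\arabic*),start=5]
\item\label{T:cov} $S_v=\bigvee_{a\in F}S_aS_a^*$ whenever $F\subseteq v\Cc$ is
finite and exhaustive.
\end{enumerate}
The algebra $B\coloneqq C^*_\II(\Cc,\Sigma)$ is generated by a universal covariant
$\Sigma$-twisted representation $(\fs,\fz)$. For a single $2$-cocycle $\sigma$, the
algebra $C^*(\Cc,\sigma)$ is universal for partial isometries $s_c$ that satisfy
\ref{T:source}--\ref{T:cov} and for which $s_bs_c$ equals $\sigma(b,c)s_{bc}$ if
$s(b)=r(c)$, and $0$ otherwise.
\end{dfn}

Let $(S,\zeta)$ be a $\Sigma$-twisted representation, and let $C^*(S,\zeta)$ be the
$C^*$-algebra that it generates. The $S_v$ are mutually orthogonal projections, and
$S_{r(c)}S_c=S_cS_{s(c)}=S_c$ by \ref{T:central} and \ref{T:source}. In a faithful
nondegenerate representation of $C^*(S,\zeta)$, the strong sums $\sum_v\zeta_v(f)$
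commute with the generators and multiply them into $C^*(S,\zeta)$. So they define a
unital homomorphism from $C(\II)$ to the centre of $\Mm(C^*(S,\zeta))$. We suppress
it from the notation, so that \ref{T:mult} reads $S_bS_c=\Sigma(b,c)S_{bc}$.

Applying \ref{T:range} with $F=\varnothing$, and then with $b=c=g$ and
$F=\{r(g)\}$, gives
\begin{equation}\label{eq:orth}
S_b^*S_c=0\ \text{ if } b\Cc\cap c\Cc=\varnothing,
\qquad\text{and}\qquad
S_gS_g^*=S_{r(g)}\ \text{ for } g\in\Gg.
\end{equation}
Hence \ref{T:cov} and parts \ref{it:partition} and \ref{it:exhaustive} of
Lemma~\ref{lem:comb} give
\begin{equation}\label{eq:CK}
\fs_v=\sum_{\lambda\in v\Lambda^n}\fs_\lambda\fs_\lambda^*
\qquad\text{for } v\in\Lambda^0 \text{ and } n\in\NN^k.
\end{equation}

\begin{lem}\label{lem:kernel}
For each $t\in\II$ there is a surjective homomorphism
$\varepsilon_t\colon B\to C^*(\Cc,\Sigma_t)$ with $\varepsilon_t(f\fs_c)=f(t)s_c$,
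and
\begin{equation}\label{eq:kernel}
\ker\varepsilon_t=\clsp\{f\fs_b\fs_c^* : f\in C(\II),\ f(t)=0,\ s(b)=s(c)\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $b,c\in\Cc$ and put $n=d(b)\vee d(c)$. By \eqref{eq:CK},
\[
\fs_b^*\fs_c=\sum_{\lambda\in r(b)\Lambda^n}
(\fs_b^*\fs_\lambda)(\fs_c^*\fs_\lambda)^*.
\]
By \eqref{eq:orth} and Lemma~\ref{lem:comb}\ref{it:extend}, the term indexed by
$\lambda$ vanishes unless $\lambda=bb'=cc'$ for some $b',c'\in\Cc$, and in that case
it equals $\ol{\Sigma(b,b')}\Sigma(c,c')\fs_{b'}\fs_{c'}^*$. So the elements
$f\fs_b\fs_c^*$, $f\in C(\II)$, span a $*$-subalgebra of $B$, which is dense because
it contains the generators. These elements vanish unless $s(b)=s(c)$.

It follows that the right-hand side of \eqref{eq:kernel} is the ideal generated by
the $\fz_v(f)$ with $f(t)=0$. The quotient of $B$ by this ideal is universal for
covariant $\Sigma$-twisted representations with $\zeta_v(f)=f(t)S_v$. For such
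$\zeta$, the relations are exactly those defining $C^*(\Cc,\Sigma_t)$.
\end{proof}

\subsection{The regular representation}

For $c\in\Cc$, define an operator $L_c$ on $\ell^2(\Cc)\otimes L^2(\II)$ by
\[
L_c(\delta_a\otimes\xi)=
\begin{cases}
\delta_{ca}\otimes\Sigma(c,a)\xi&\text{if } s(c)=r(a),\\
0&\text{otherwise.}
\end{cases}
\]
By left cancellation, $L_c$ is a partial isometry with initial space
$\ell^2(s(c)\Cc)\otimes L^2(\II)$ and final space $\ell^2(c\Cc)\otimes L^2(\II)$.
Let $\zeta^L_v(f)$ be $L_v$ followed by multiplication by $f$ in the second factor.
Then $(L,\zeta^L)$ is a $\Sigma$-twisted representation: \ref{T:central} is clear,
\ref{T:mult} is the cocycle identity, and \ref{T:source} and \ref{T:range} follow
from the description of the initial and final spaces. Put $\Ll=C^*(L,\zeta^L)$.

For $n\in\NN^k$, let $Q_n$ be the projection onto
$\ell^2(\{a : d(a)\ge n\})\otimes L^2(\II)$. These projections decrease as $n$
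increases, and they commute with the $\zeta^L_v(f)$. Additivity of $d$ and
Lemma~\ref{lem:comb}\ref{it:partition} give
\begin{equation}\label{eq:Q}
L_cQ_n=Q_{n+d(c)}L_c
\qquad\text{and}\qquad
L_vQ_n=\sum_{\lambda\in v\Lambda^n}L_\lambda L_\lambda^*.
\end{equation}

\begin{lem}\label{lem:regular}
The set $N=\{x\in\Ll : \lim_{n\in\NN^k}\|xQ_n\|=0\}$ is a closed ideal of $\Ll$, and
there is a homomorphism $\rho\colon B\to\Ll/N$ with $\rho(f\fs_c)=fL_c+N$.
\end{lem}

\begin{proof}
Clearly $N$ is a closed left ideal and $N\zeta_v^L(f)\subseteq N$. By \eqref{eq:Q},
\[
xL_cQ_n=xQ_{n+d(c)}L_c\qquad\text{and}\qquad xL_c^*Q_{n+d(c)}=xQ_nL_c^*,
\]
so $N$ is also a right ideal. It remains to check that \ref{T:cov} holds modulo $N$.
Let $F\subseteq v\Cc$ be finite and exhaustive, and choose $n$ with $n\ge d(a)$ for
all $a\in F$. By Lemma~\ref{lem:comb}\ref{it:extend}, every $c\in v\Cc$ with
$d(c)\ge n$ lies in $F\Cc$. That is,
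$\big(L_v-\bigvee_{a\in F}L_aL_a^*\big)Q_n=0$.
\end{proof}

\section{Homotopy invariance of \texorpdfstring{$K$}{K}-theory}\label{sec:homotopy}

\begin{thm}\label{thm:main}
Let $\Cc=\Lambda\bowtie\Gg$ come from a self-similar action of a countable discrete
amenable groupoid on a row-finite $k$-graph with no sources. For every homotopy
$\Sigma$ of $2$-cocycles on $\Cc$ and every $t\in\II$, the map
\[
K_*(\varepsilon_t)\colon K_*(C^*_\II(\Cc,\Sigma))\to K_*(C^*(\Cc,\Sigma_t))
\]
is an isomorphism.
\end{thm}

By \ref{K:exact}, we must show that $\ker\varepsilon_t$ is acyclic. We first give a
general criterion in terms of a fixed-point algebra, and then compute that algebra.

\subsection{Reduction to a fixed-point algebra}

Given an action $\gamma$ of $\TT^k$ on a $C^*$-algebra $J$, and $l\in\ZZ^k$, we
write $J_l=\{x\in J : \gamma_z(x)=z^lx\text{ for all }z\in\TT^k\}$.

\begin{lem}\label{lem:torus}
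Let $\gamma$ be an action of $\TT^k$ on a separable $C^*$-algebra $J$. Suppose that
$J_0$ is acyclic and that $J_0=\clsp\,J_lJ_l^*$ for every $l\in\NN^k$. Then $J$ is
acyclic.
\end{lem}

\begin{proof}
By \ref{K:takai} it suffices to show that $D=J\rtimes_\gamma\TT^k$ is acyclic. Let
$w_z\in\Mm(D)$ be the canonical unitaries implementing $\gamma$, and for
$n\in\ZZ^k$ let $p_n=\int_{\TT^k}z^{-n}w_z\,dz$. The $p_n$ are mutually orthogonal
projections in $\Mm(D)$, and $xp_n=p_{n+l}x$ for $x\in J_l$. The elements $xp_n$,
with $l,n\in\ZZ^k$ and $x\in J_l$, span a dense subspace of $D$. Hence
$p_nDp_n=J_0p_n\cong J_0$, as in \cite{Ros79}. This is a full corner in the ideal
$I_n=\clsp\,Dp_nD$, so $I_n$ is acyclic by \ref{K:morita}.

For $l\in\NN^k$ and $x,y\in J_l$ we have
$xy^*p_n=(xp_{n-l})(yp_{n-l})^*\in I_{n-l}$. So our hypothesis gives
$p_nDp_n\subseteq I_{n-l}$, and therefore $I_n\subseteq I_{n-l}$. Thus the ideals
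$I_{(-j,\dots,-j)}$, $j\in\NN$, increase and have dense union in $D$. By
\ref{K:limit}, $D$ is acyclic.
\end{proof}

\subsection{The fixed-point algebra as a direct limit}

Assume the hypotheses of Theorem~\ref{thm:main}, fix $t\in\II$, and put
$J=\ker\varepsilon_t$. The universal property of $B$ gives a \emph{gauge action}
$\gamma$ of $\TT^k$ with $\gamma_z(f\fs_c)=z^{d(c)}f\fs_c$. By \eqref{eq:kernel} it
preserves $J$, and averaging over $\TT^k$ shows that
\begin{equation}\label{eq:core}
J_0=\clsp\{f\fs_b\fs_c^* : f(t)=0,\ s(b)=s(c),\ d(b)=d(c)\}.
\end{equation}
We approximate $J_0$ using the regular representation. For $n\in\NN^k$, let
\[
A_n=\clsp\{fL_bL_c^* : f(t)=0,\ s(b)=s(c),\ d(b)=d(c)=n\}\subseteq\Ll.
\]

\begin{lem}\label{lem:blocks}
Each $A_n$ is an acyclic $C^*$-algebra, and there is a homomorphism
$\pi_n\colon A_n\to J_0$ that sends each spanning element $fL_bL_c^*$ to
$f\fs_b\fs_c^*$.
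\end{lem}

\begin{proof}
Choose $V\subseteq\Lambda^0$ containing exactly one point of each $\Gg$-orbit. For
$v\in V$, let
\[
E_v=\clsp\{fu_g : f(t)=0,\ g\in v\Gg v\}\subseteq C(\II)\rtimes_\Sigma v\Gg v.
\]
By the universal properties, this ideal is the kernel of the evaluation map onto
$C^*(v\Gg v,\Sigma_t)$. So it is acyclic by Theorem~\ref{thm:groups}\ref{it:ELPW}.
For each $\lambda\in\Lambda^n$ choose one element of $\lambda\Gg$ whose source is in
$V$, and let $R$ be the set of chosen elements. By \ref{K:limit} and \ref{K:morita},
the algebra
\[
E=\bigoplus_{v\in V}\Kk(\ell^2(Rv))\otimes E_v
\]
is acyclic. We show that $E\cong A_n$.

Let $(S,\zeta)$ be any $\Sigma$-twisted representation of $\Cc$. By \ref{T:source}
and \eqref{eq:orth}, the $S_g$ with $g\in v\Gg v$ are unitaries in
$S_vC^*(S,\zeta)S_v$. So there is a homomorphism $\psi^S_v$ from $E_v$ to this corner
with $\psi_v^S(fu_g)=fS_g$. For $a,a'\in R$,
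Lemma~\ref{lem:comb}\ref{it:partition} and \eqref{eq:orth} give
$S_a^*S_{a'}=\delta_{a,a'}S_{s(a)}$. Hence, writing $\theta_{a,a'}$ for the matrix
units, the formula
\[
\Psi^S(\theta_{a,a'}\otimes y)=S_a\psi^S_v(y)S_{a'}^*
\qquad(a,a'\in Rv,\ y\in E_v)
\]
defines a homomorphism $\Psi^S\colon E\to C^*(S,\zeta)$.

Since $\Psi^L(\theta_{a,a'}\otimes fu_g)=f\Sigma(a,g)L_{ag}L_{a'}^*$, we have
$\Psi^L(E)\subseteq A_n$. Conversely, suppose that $d(b)=d(c)=n$ and $s(b)=s(c)$.
Write $b=ag$ and $c=a'h$ with $a,a'\in R$ and $g,h\in\Gg$. Then $s(a)$ and $s(a')$
are points of $V$ in the same orbit, so they are equal. By \ref{T:mult} and
\eqref{eq:orth} we have $S_gS_h^*=\ol{\Sigma(gh^{-1},h)}S_{gh^{-1}}$. So if
$f(t)=0$, then
\begin{equation}\label{eq:Psi}
fS_bS_c^*=\Psi^S\big(\theta_{a,a'}\otimes f\omega u_{gh^{-1}}\big),
\quad\text{where }\omega=\ol{\Sigma(a,g)}\,\Sigma(a',h)\,\ol{\Sigma(gh^{-1},h)}.
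\end{equation}
Taking $S=L$ shows that $\Psi^L(E)=A_n$.

On the invariant subspace $\ell^2(v\Gg v)\otimes L^2(\II)$, the map $\psi^L_v$ is the
regular representation, so it is injective by
Theorem~\ref{thm:groups}\ref{it:faithful}. If $y\in E$ has matrix entries
$y_{a,a'}$, then $L_a^*\Psi^L(y)L_{a'}=\psi_v^L(y_{a,a'})$ for $a,a'\in Rv$. So
$\Psi^L$ is an isomorphism of $E$ onto $A_n$. Finally, put
$\pi_n=\Psi^{\fs}\circ(\Psi^L)^{-1}$. This has the required values because the
argument of $\Psi^S$ in \eqref{eq:Psi} does not depend on $S$.
\end{proof}

\begin{prop}\label{prop:limit}
For $m\ge n$, the formula $\varphi_{m,n}(x)=xQ_m$ defines a homomorphism
$A_n\to A_m$, and $J_0\cong\varinjlim(A_n,\varphi_{m,n})$. In particular, $J_0$ is
acyclic.
\end{prop}

\begin{proof}
Let $x=fL_bL_c^*$ be a spanning element of $A_n$. By \eqref{eq:Q},
\[
Q_mx=xQ_m=fL_bQ_{m-n}L_c^*
=\sum_{\lambda\in s(b)\Lambda^{m-n}}
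f\,\Sigma(b,\lambda)\ol{\Sigma(c,\lambda)}\,L_{b\lambda}L_{c\lambda}^*\in A_m.
\]
So $\varphi_{m,n}$ is a homomorphism from $A_n$ to $A_m$. These maps form a direct
system because the $Q_m$ decrease. Applying $\pi_m$ to the sum above and using
\eqref{eq:CK} gives
\[
\pi_m(\varphi_{m,n}(x))
=\sum_{\lambda\in s(b)\Lambda^{m-n}}f\fs_b\fs_\lambda\fs_\lambda^*\fs_c^*
=f\fs_b\fs_c^*=\pi_n(x).
\]
So the $\pi_n$ induce a homomorphism $\pi\colon\varinjlim A_n\to J_0$, which is
surjective by \eqref{eq:core}.

The map $\rho$ of Lemma~\ref{lem:regular} satisfies $\rho(\pi_n(x))=x+N$ for all
$x\in A_n$. So if $\pi_n(x)=0$, then $x\in N$. This says that
$\lim_m\|\varphi_{m,n}(x)\|=0$, which means that $x$ has image $0$ in the direct
limit. Thus $\pi$ is injective, and hence isometric, on the image of each $A_n$.
These images have dense union, so $\pi$ is an isomorphism. The last statement follows
from Lemma~\ref{lem:blocks} and \ref{K:limit}.
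\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $l\in\NN^k$. If $x=f\fs_b\fs_c^*$ is one of the spanning elements in
\eqref{eq:core} and $y\in J_0$, then $x=x\fs_{r(c)}$, so \eqref{eq:CK} gives
\[
xy^*=\sum_{\lambda\in r(c)\Lambda^l}(x\fs_\lambda)(y\fs_\lambda)^*
\in\operatorname{span}J_lJ_l^*.
\]
Such products span a dense subspace of $J_0$, so $J_0=\clsp\,J_lJ_l^*$. By
Proposition~\ref{prop:limit} and Lemma~\ref{lem:torus}, $J=\ker\varepsilon_t$ is
acyclic. Now apply \ref{K:exact}.
\end{proof}

\begin{cor}\label{cor:iso}
For $\Cc$ as in Theorem~\ref{thm:main} and homotopic $2$-cocycles $\sigma_0$ and
$\sigma_1$ on $\Cc$, there is an isomorphism
$K_*(C^*(\Cc,\sigma_0))\cong K_*(C^*(\Cc,\sigma_1))$ that carries $[s_v]$ to $[s_v]$
for every $v\in\Lambda^0$.
\end{cor}

\begin{proof}
Choose a homotopy from $\sigma_0$ to $\sigma_1$ and take
$K_*(\varepsilon_1)\circ K_*(\varepsilon_0)^{-1}$.
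\end{proof}

\begin{rmk}
For $\Gg=\Lambda^0$, Corollary~\ref{cor:iso} is Gillaspy's theorem
\cite[Theorem~4.1]{Gil15}. In that case each $E_v$ is the contractible algebra
$C_0(\II\setminus\{t\})$, so the proof does not need Theorem~\ref{thm:groups}.
\end{rmk}

We finish with an action that is covered by Theorem~\ref{thm:main} but not by
\cite{MS25b}.

\begin{example}
Joint faithfulness asks that for each $v$ and $n$, the map $g\mapsto g\lambda$ be
injective on $v\Gg v$ for some $\lambda\in v\Lambda^n$. Let $\Lambda$ be the
$1$-graph with one vertex and one edge $e$, let $\Gg$ be a nontrivial countable
amenable group, and put $ge=e$ for all $g\in\Gg$. This action is not jointly
faithful. By \eqref{eq:CK}, $\fs_e$ is unitary, so $\fs_g\fs_e=\Sigma(g,e)\fs_e$
forces $\fs_g=\Sigma(g,e)1$. Thus $\pi_0$ is not injective. This is the reason for
defining the $A_n$ inside $\Ll$ rather than inside $B$.
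\end{example}

\begin{thebibliography}{99}

\bibitem{AM15} S. Albandik and R. Meyer, \emph{Product systems over Ore monoids},
Doc. Math. \textbf{20} (2015), 1331--1402.

\bibitem{ADR00} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids},
Monogr. Enseign. Math. \textbf{36}, Geneva, 2000.

\bibitem{Bla98} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{Bon21} C. B\"onicke, \emph{$K$-theory and homotopies of twists on ample
groupoids}, J. Noncommut. Geom. \textbf{15} (2021), 195--222.

\bibitem{Bro77} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of
$C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{ELPW10} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, \emph{The
structure of crossed products of irrational rotation algebras by finite subgroups of
$\mathrm{SL}_2(\ZZ)$}, J. Reine Angew. Math. \textbf{639} (2010), 173--221.

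\bibitem{Ell84} G. A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra generated
by a projective representation of a torsion-free discrete abelian group}, in Operator
algebras and group representations, Vol.~I (Neptun, 1980), Pitman, 1984, 157--184.

\bibitem{FGS22} J. Fletcher, E. Gillaspy and A. Sims, \emph{Homotopy of product
systems and $K$-theory of Cuntz--Nica--Pimsner algebras}, Indiana Univ. Math. J.
\textbf{71} (2022), 307--338.

\bibitem{Gil15} E. Gillaspy, \emph{$K$-theory and homotopies of $2$-cocycles on
higher-rank graphs}, Pacific J. Math. \textbf{278} (2015), 407--426.

\bibitem{HK01} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups
which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144}
(2001), 23--74.

\bibitem{KPS13} A. Kumjian, D. Pask and A. Sims, \emph{On the $K$-theory of twisted
higher-rank-graph $C^*$-algebras}, J. Math. Anal. Appl. \textbf{401} (2013),
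104--113.

\bibitem{KS16} B. K. Kwa\'sniewski and W. Szyma\'nski, \emph{Topological aperiodicity
for product systems over semigroups of Ore type}, J. Funct. Anal. \textbf{270}
(2016), 3453--3504.

\bibitem{MS25a} A. Mundey and A. Sims, \emph{Homology and twisted $C^*$-algebras for
self-similar actions and Zappa--Sz\'ep products}, Results Math. \textbf{80} (2025),
Paper No.~9.

\bibitem{MS25b} A. Mundey and A. Sims, \emph{Self-similar groupoid actions on
$k$-graphs, and invariance of $K$-theory for cocycle homotopies}, Ann. Funct. Anal.
\textbf{16} (2025), Paper No.~47; arXiv:2411.09939.

\bibitem{PR89} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of
$C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\bibitem{Pim97} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\ZZ$}, in Free probability theory,
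Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{PV80} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and
Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4}
(1980), 93--118.

\bibitem{Ros79} J. Rosenberg, \emph{Appendix to O. Bratteli's paper on ``Crossed
products of UHF algebras''}, Duke Math. J. \textbf{46} (1979), 25--26.

\bibitem{Sch15} C. Schafhauser, \emph{Cuntz--Pimsner algebras, crossed products, and
$K$-theory}, J. Funct. Anal. \textbf{269} (2015), 2927--2946.

\bibitem{Tak75} H. Takai, \emph{On a duality for crossed products of $C^*$-algebras},
J. Funct. Anal. \textbf{19} (1975), 25--39.

\end{thebibliography}

\end{document}
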